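# Mixed-Spin-P fields and stable R-maps: a sharp criterion for properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Guo, Li and Li proved that N-Mixed-Spin-P (NMSP) fields of the quintic with finite automorphism group form a separated stack with a properly supported virtual cycle. We extend this theorem to general targets with R-charge, without allowing base points. If all tangent weights of the R-charge at its fixed points exceed $-1$, stable limits are unique, and for proper targets they exist. If a smooth proper target has a weight $\le -1$, some family has no base-point-free limit at all. We prove boundedness under a further hypothesis, which cannot simply be dropped. For complete intersections of degrees $r_j\ge2$ in weighted projective bundles, the NMSP degeneracy loci are proper exactly when $\max r_j<2\min r_j$. Unmarked genus zero curves are treated under a stronger bound.

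## 1. Introduction

### 1.1. Known results

Theorem 1.1 of [CGLL], extending [CLLL], states that the stack of NMSP fields of the Fermat quintic is a separated Deligne–Mumford (DM) stack, locally of finite type. It also states that this stack has an equivariant cosection localized virtual cycle supported on a proper substack. The fields have no base points, and "stable" means "having finitely many automorphisms".

Three general theories are available.

* Fan–Jarvis–Ruan [FJR] treat GIT quotients. Their base-point-free stability needs a "good lift", which the MSP master space lacks.
* Chang–Guo–Li–Li–Zhou [CGLLZ] give the strongest generalization of the theorem that I know. For a GIT quotient without strictly semistable points, their $\Omega$-stable quasimaps form a separated DM stack of finite type. For projective targets and suitable $\Omega$ it is proper. These objects have base points in general, and stability includes the positivity of a chosen line bundle. Base-point-free instances are studied in [Lei] and [CLeL]. The introduction of [CGLLZ] calls the finite-automorphism condition "ad hoc", and notes that in general it gives a non-separated space.
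* Chen–Janda–Ruan [CJR] introduce R-maps. They prove properness of a logarithmic version for hybrid targets and leave general targets open. An example in [CJRS] shows that properness can fail without log structures.

We determine when the base-point-free, finite-automorphism theory has limits.

### 1.2. Setting

We work over $\mathbb C$. A *target* is a separated DM stack $M$ of finite type with a $\mathbb G_m$-action, the R-charge, satisfying two conditions:

* the coarse space $|M|$ has an equivariant locally closed embedding in some $\mathbb P^m$, where $t\cdot[x_i]=[t^{w_i}x_i]$;
* $\lim_{t\to0}t\cdot p$ exists for all $p\in|M|$. This is automatic if $M$ is proper.

Targets may be singular. If $p$ is fixed in $|M|$, the identity component of its automorphism group in $[M/\mathbb G_m]$ is a finite cover of $\mathbb G_m$. It therefore acts on the Zariski tangent space $T_pM$ with rational weights. These finitely many numbers, taken over all fixed points, are the *weights of $M$*.

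Throughout, $\omega$ is the **log** dualizing sheaf. An *R-map* [CJR] consists of an $n$-pointed balanced twisted curve $\mathcal C$ of genus $g$, a representable morphism $\mathcal C\to[M/\mathbb G_m]$, and an identification of the induced line bundle with $\omega$. A coordinate of weight $b$ thus becomes a section of $\omega^b$. An R-map is *stable* if its automorphism group is finite. Write $\mathcal R_{g,n}(M)$ for the stack of stable R-maps.

We test valuative criteria on $R=k[[\pi]]$, with $k\supset\mathbb C$ algebraically closed. Its fraction field is $K$ and its valuation is $v$. "Base change" means adjoining a root of $\pi$.

### 1.3. New results

**Theorem A.** Let $M$ be a target.

1. If all weights of $M$ are $>-1$, then $\mathcal R_{g,n}(M)$ is a separated DM stack, locally of finite type.
2. If moreover $M$ is proper and $(g,n)\ne(0,0)$, then every stable R-map over $K$ extends, after base change, to a stable R-map over $R$. This also holds for $(g,n)=(0,0)$ if all weights are $>-1/2$.
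3. Conversely, let $M$ be smooth and proper, with a weight $\le-1$. Then some stable R-map over $K$ with $(g,n)=(0,3)$ has no extension to an R-map over $R$, stable or not, after any base change.

A proper target $Z$ *satisfies (B)* if there is a morphism $[Z/\mathbb G_m]\to B$, with $B$ a proper DM stack with projective coarse space, such that each reduced fibre $Z_b$ of $Z\to B$ is of one of two kinds.

* **(B1)** Every point of $|Z_b|$ is either fixed or has trivial stabilizer in $\mathbb G_m$.
* **(B2)** $Z_b$ is a weighted projective stack $\mathbb P(a_0,\dots,a_l)$ with $l\ge 1$, and the R-charge acts on its coordinates with integer weights $c_j$.

Let $d$ be the degree of the pullback of the linearized bundle $\mathcal O_{\mathbb P^m}(1)$. Let $e$ be the degree of the induced map to the polarized space $|B|$.

**Theorem B.** Let $Z$ be a proper target that satisfies (B) and has all weights $>-1$. Then $\mathcal R_{g,n}(Z;d,e)$ is of finite type. Hence it is proper for all $(g,n)$ covered by Theorem A(2).

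So for smooth $Z$ satisfying (B), *the stacks $\mathcal R_{g,n}(Z;d,e)$ with $(g,n)\neq(0,0)$ are all proper if and only if all weights of $Z$ exceed $-1$.* Example 6.2 shows that Theorem B is false without (B).

Now let $M$ be a smooth target and $W$ a function of weight $1$ on $M$. A *narrow marking type* is a smooth connected closed substack $Y_i$ of the rigidified cyclotomic inertia stack of $M$ on which $W$ vanishes. Residues trivialize $\omega$ at the markings, so evaluation maps are defined. Let $\mathcal R_{g,Y}(M)$ be the locus where the $i$-th marking maps to $Y_i$.

**Theorem C.** Suppose $Z=\operatorname{Crit}(W)_{\rm red}$ and $(g,n)$ satisfy the conditions for properness in Theorem B. Then $\mathcal R_{g,Y}(M)$ has a cosection localized virtual cycle supported on the R-maps into $Z$. This support is proper in each degree $(d,e)$. The cycle is equivariant for any torus that commutes with the R-charge and preserves $W$ and the $Y_i$.

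For NMSP fields we take the following data:

* a smooth connected proper DM stack $S$ with projective coarse space;
* nonzero graded vector bundles $V=\bigoplus_{a\ge1}V_a$ and $E=\bigoplus_{r\ge2}E_r$ on $S$;
* a homogeneous polynomial map $F:V\to E$ over $S$, without linear terms, which is transverse to the zero section of $E$ away from the zero section of $V$.

Then $X=\{F=0\}\subset\mathbb P(V)$ is smooth. Let $r_-$ and $r_+$ be the least and greatest degrees occurring in $E$, and fix $N\geq1$. An *NMSP field* consists of a pointed twisted curve, a map to $S$ and line bundles $\mathcal L,\mathcal N$ (jointly representable), and sections
$$\varphi\in\bigoplus_a V_a\otimes\mathcal L^a,\qquad \rho\in\bigoplus_r E_r^\vee\otimes\mathcal L^{-r}\otimes\omega,\qquad \mu\in(\mathcal L\otimes\mathcal N)^{\oplus N},\qquad \nu\in\mathcal N .$$
The pairs $(\varphi,\mu)$, $(\mu,\nu)$ and $(\rho,\nu)$ must be nowhere zero. We fix the genus, the curve class in $S$, $d_0=\deg\mathcal L\otimes\mathcal N$ and $d_\infty=\deg\mathcal N$. We also fix narrow marking types for $W=\langle\rho,F(\varphi)\rangle$, invariant under the torus $(\mathbb C^*)^N$ that scales $\mu$.

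**Theorem D.**

1. Suppose $r_+<2r_-$ and $(g,n)\ne(0,0)$. Then stable NMSP fields form a separated DM stack, locally of finite type. It has a $(\mathbb C^*)^N$-equivariant virtual cycle supported on a proper degeneracy locus. This also holds for $(g,n)=(0,0)$ if $r_-\ge3$ and $2r_+<3r_-$.
2. If $r_+\ge2r_-$, the degeneracy locus is not proper for some narrow data with $(g,n)=(0,3)$.
3. Let $(V^j,E^j,F^j)$ be finitely many such data over $S$, with each $E^j$ concentrated in one degree. Suppose every subfamily of the $F^j$ is jointly transverse to zero where its arguments are all nonzero. Then, for $(g,n)\ne(0,0)$, the conclusion of (1) holds for the theory with one set of fields for each $j$ and $W=\sum W_j$.

The case $S=\mathrm{pt}$, $V=V_1=\mathbb C^5$, $E=E_5=\mathbb C$ gives [CGLL, Theorem 1.1].

In special cases, such as a single weighted projective stack, one can tune $\Omega$ to exclude base points. Properness then also follows from [CGLLZ]. This does not work in general. Proposition 8.1 shows that, already for two factors in D(3), our stability is not an $\Omega$-stability for any GIT presentation.

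We do not treat localization formulas or irregular vanishing.

## 2. Preliminaries

An R-map to $|M|$, called a *coarse R-map*, consists of a pointed prestable curve $C$, a line bundle $L$, and sections $s_i\in H^0(L\otimes\omega^{w_i})$ without common zero. For each local generator $\eta$ of $\omega$, the map $f_\eta=[s_i/\eta^{w_i}]$ must land in $|M|$. We have
$$f_{\eta/\lambda}=\lambda\cdot f_\eta. \tag{2.1}$$
For an R-map to $M$, the map $f_\eta$ lifts to $M$ away from the special points (nodes and markings), and (2.1) holds for the lifts. Coarse R-maps form an algebraic stack, locally of finite type, with separated quasi-compact diagonal.

**Lemma 2.1.** The morphism from R-maps to coarse R-maps is proper, quasi-finite and of DM type. An R-map is stable if and only if its coarse R-map is stable.

*Proof.* The sheaf $\omega$ of a twisted curve is pulled back from the coarse curve, so the morphism is defined.

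Given a family of coarse R-maps on $C$, put $P=C\times_{[|M|/\mathbb G_m]}[M/\mathbb G_m]$. This is a DM stack, proper over the base, with coarse space $C$. Lifts of the family are the balanced twisted stable maps to $P$ lying over the identity map of $C$. By [AV, Theorem 1.4.1], the stack of twisted stable maps to a proper DM stack with projective coarse space is proper, quasi-finite and of DM type over the stack of stable maps to that coarse space. Applying this étale locally on the base proves the first claim.

It follows that the homomorphism between the two automorphism groups has finite kernel and image of finite index. ∎

Finiteness of automorphisms is an open condition. So $\mathcal R_{g,n}(M)$ is always a DM stack, locally of finite type.

**Lemma 2.2.** A coarse R-map is unstable if and only if the normalization of some component $E$ has a nonzero vector field $\theta$, vanishing at the special points, such that $f_{1/\theta}$ is constant. In that case some $s_i$ has no zero on $E$.

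*Proof.* Infinitesimal automorphisms of the pointed curve are vector fields of this kind, chosen independently on the components. A field $\theta$ preserves the rational form $1/\theta$. So it preserves the R-map exactly when $f_{1/\theta}$ is constant.

If this constant is $[c_j]$, choose $i$ with $c_i\ne0$ and $w_i$ maximal. Then $s_j/s_i=(c_j/c_i)\theta^{w_i-w_j}$ is regular for every $j$, because $\theta\in H^0(\omega^{-1})$. Thus $s_i$ has no zero. ∎

## 3. The shrinking lemma

Fix $\kappa\ge0$ such that all weights of $M$ are $\ge-\kappa$. Passing to a subdisc of radius $|\tau|$ multiplies derivatives by $|\tau|$. By (2.1) it also applies the R-charge $\tau$. We show that the latter expands tangent vectors by at most $|\tau|^{-\kappa}$.

Let $\mathbb K\supset\mathbb C$ be an algebraically closed valued field with value group $\mathbb Q$ and valuation ring $\mathcal O\supset\mathbb C$. Call $h\in M(\mathbb K)$ *integral* if it extends over $\mathcal O$. Since $M\to|M|$ is proper, this depends only on the image of $h$ in $|M|$. A tangent vector at an integral point is an $\mathcal O$-linear map $\xi:h^*\Omega_M\to\mathbb K$. Let $v(\xi)$ be the least valuation of an element of its image.

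**Lemma 3.1.** Let $h$ be integral and $0\neq\sigma\in\mathcal O$. Then $\sigma\cdot h$ is integral, and
$$v(\sigma\cdot\xi)\ge v(\xi)-\kappa\,v(\sigma).$$

*Proof.* For a nonzero vector $x$ in a representation with weights $w_i$, put
$$\psi_x(\lambda)=\min_i\,(v(x_i)+\lambda w_i).$$
This function is piecewise linear with finitely many breaks. If $v(\sigma)=\lambda$, the reduction $q_\lambda$ of $[\sigma\cdot x]$ has nonzero coordinates exactly at the minimizing indices. Away from the breaks, $q_\lambda$ is therefore a fixed point, and $\psi_x'(\lambda)$ is the weight of the tautological line there. Just to the right of any $\lambda$ the reduction is $\lim_{t\to0}t\cdot q_\lambda$. Just to the left it is $\lim_{t\to\infty}t\cdot q_\lambda$.

Apply this to the coordinates of $h$. The space $|M|$ contains the limits as $t\to0$ of its points, and its complement in its closure is closed and invariant. So $q_0\in|M|$ implies $q_\lambda\in|M|$ for all $\lambda\ge0$. This proves integrality.

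For the inequality, assume $\xi\ne0$ and put $Y=\operatorname{Proj}\operatorname{Sym}\Omega_M$, which is proper over $M$. Some power $\mathcal O_Y(p)$ with $p>0$ descends to a line bundle on $|Y|$ that is ample relative to $|M|$. Hence $\mathcal O_Y(p)=A_1\otimes A_2^{-1}$, where each $A_j$ comes from an equivariant projective embedding of $|Y|$.

The vector $\xi$ defines a point $y\in Y(\mathbb K)$ and an element of $\mathcal O_Y(-1)|_y$. Choose $0\ne x_2\in A_2^{-1}|_y$ and put $x_1=x_2\otimes\xi^p\in A_1^{-1}|_y$. For $v(\sigma)=\lambda\ge0$ we have
$$p\,v(\sigma\cdot\xi)=\psi_{x_1}(\lambda)-\psi_{x_2}(\lambda).$$
So $v(\sigma\cdot\xi)$ is a continuous piecewise linear function of $\lambda$, whose slopes are weights of $\mathcal O_Y(-1)$ at fixed points of $|Y|$. Such a fixed point is an eigenline in the tangent space of $M$ at a fixed point. All slopes are therefore $\ge-\kappa$. ∎

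**Lemma 3.2 (shrinking).** Let $h:\operatorname{Spec}R[[z]][1/\pi]\to M$ be a morphism whose coarse map extends to $\operatorname{Spec}R[[z]]\to|M|$. Let $\sigma,\tau\in R$ be nonzero, with $v(\tau)>\kappa\,v(\sigma)$. Then the reduction modulo $\pi$ of $u\mapsto\sigma\cdot h(\tau u)$, viewed as a rational map $\mathbb A^1_k\dashrightarrow|M|$, is constant.

*Proof.* We first show that, after base change, $h$ extends to $\operatorname{Spec}R[[z]]\to M$. The pullback of $M\to|M|$ to this strictly henselian scheme is $[\operatorname{Spec}A/\Gamma]$, with $\Gamma$ finite and $A$ finite over $R[[z]]$. By Abhyankar's lemma, the $\Gamma$-torsor defined by $h$ becomes trivial after adjoining a root of $\pi$. The resulting map $A\to R[[z]][1/\pi]$ lands in $R[[z]]$ by normality.

Let $R\langle u\rangle$ be the $\pi$-adic completion of $R[u]$. Give its fraction field the $\pi$-adic valuation, whose residue field is $k(u)$, and let $\mathbb K$ be an algebraic closure. The tangent vector $\xi=\partial_u(h(\tau u))=\tau\,(\partial_zh)(\tau u)$ satisfies $v(\xi)\ge v(\tau)$.

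Since $\partial_u\sigma=0$, the derivative of $\sigma\cdot h(\tau u)$ is $\sigma\cdot\xi$. By Lemma 3.1 this point is integral and $v(\sigma\cdot\xi)>0$. So every function on $|M|$ regular at its reduction gives an element of $k(u)$ with zero derivative, which is a constant. ∎

## 4. Proof of Theorem A(1) and A(2)

Choose $\kappa<1$. For existence when $(g,n)=(0,0)$, choose $\kappa<1/2$.

By Lemma 2.1, it suffices to prove uniqueness and existence of stable extensions for coarse R-maps over $K$ that lift to $M$.

We may assume that $C_K$ is smooth. Indeed, after base change we can normalize at the nodes of $C_K$ and mark their preimages. This preserves $\omega$ and stability, and produces no piece of type $(0,0)$. The gluing condition $\mathrm{ev}_+=(-1)\cdot\mathrm{ev}_-$ in $|M|$ is closed, so extensions of the pieces glue uniquely.

We use two standard facts about pointed prestable models of $C_K$.

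**(i)** Call a modification *crepant* if it only inserts chains of rational curves at nodes and markings. Then $\omega$ pulls back to $\omega$, so R-maps pull back. On a new component with special points $u=0,\infty$, the map $f_{du/u}$ is constant.

**(ii)** Suppose a component $E$ of one model lies over a smooth unmarked point of another model, with local coordinate $z$. Then $u=(z-c)/\tau$ is an affine coordinate on $E$ for some $c,\tau\in\pi R$. The point $u=\infty$ is the node leading back to the original curve. The form $du$ generates $\omega$ at the nonspecial points of $E$, and $f_{du}=\tau\cdot f_{dz}$.

### 4.1. Uniqueness

Let $C_1,C_2$ carry stable extensions. After base change, choose a pointed prestable model $C_3$ dominating both. Factor $C_3\to C_1$ as $C_3\to C_1'\to C_1$. Here the second map is crepant, and the first contracts unmarked rational trees to smooth unmarked points. The R-map is regular on $C_1'$.

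We claim that these trees are contracted in $C_2$. Otherwise, choose a component $E$ of such a tree that survives in $C_2$ and is as far from the root as possible. The subtrees beyond $E$ contract to smooth unmarked points of $C_2$. So, in the coordinate of (ii), the only possible special point of $E$ in $C_2$ is $u=\infty$. By Lemma 3.2 with $\sigma=\tau$, the map $f_{du}$ is constant on $E$. Lemma 2.2 with $\theta=\partial_u$ contradicts the stability of $C_2$.

Next, suppose that a component $E$ inserted by $C_1'\to C_1$ survives in $C_2$. By the claim, its special points in $C_2$ lie in $\{0,\infty\}$. By (i), $f_{du/u}$ is constant on it. This again contradicts stability.

Thus every curve contracted in $C_1$ is contracted in $C_2$, and by symmetry the converse holds. Since the models are normal, $C_1\cong C_2$. The two R-maps agree because $|M|$ is separated. This proves A(1).

### 4.2. Construction of some extension

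Now let $M$ be proper, so that $|M|$ is closed in $\mathbb P^m$. Discard the $s_i$ that vanish identically. Let $P$ be the set of unmarked zeros of the remaining $s_i$. After base change, choose a prestable model on which the markings and the points of $P$ are disjoint sections in the smooth locus. (Auxiliary sections are a familiar device; compare [FJR, CLLL].) The points of $P$ do **not** count as markings in the definition of $\omega$.

The ratios $s_i/s_j$ have no horizontal zeros or poles outside these sections. So, in the completed local ring at any closed point of the special fibre,
$$f_\eta=[\pi^{\beta_i}z^{k_i}\varepsilon_i],\qquad \varepsilon_i\text{ units}. \tag{4.1}$$
If a marking or a point of $P$ passes through the point, $z$ is its equation. At a node $zy=\pi^c$, $z$ is a branch coordinate. At every other point all $k_i$ are $0$, and the map is regular.

*Points of $P$.* Choose an integer $c_0\ge0$ so large that $h(z')=f_{dz}(\pi^{c_0}z')$ is coarsely regular on $\operatorname{Spec}R[[z']]$. This is possible by (4.1). Since $\kappa<1$, we can choose an integer $\ell>0$ with $\ell-c_0>\kappa\ell$.

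For rational $\lambda\ge\ell$, apply Lemma 3.2 with $\sigma=\pi^\ell$ and $\tau=\pi^{\lambda-c_0}$. It shows that
$$[\pi^{\beta_i+\ell w_i+\lambda k_i}u^{k_i}\varepsilon_i]$$
has constant reduction. So all indices minimizing $\beta_i+\ell w_i+\lambda k_i$ have the same $k_i$. The minimum, as a function of $\lambda$, therefore has no break in $[\ell,\infty)$. Hence the minimizers at $\lambda=\ell$ have the least $k_i$.

Blow up the ideal $(z,\pi^\ell)$ and put $u=z/\pi^\ell$. In $f_{du}=\pi^\ell\cdot f_{dz}$, one monomial now divides all the others. The R-map is thus regular on the new component, except possibly at its node.

*Nodes and markings.* These are the only remaining points of indeterminacy. After base change, the breaks of $\lambda\mapsto\min_i(\beta_i+\lambda k_i)$ in (4.1) are integers. Make the crepant modification with one component $v(z)=\lambda$ for each integer $\lambda$ in $(0,c)$ at a node. At a marking, take all positive integers up to one beyond the last break. At each point of the resulting chain, one monomial in (4.1) divides the others. The form $\eta$ still generates $\omega$, so the R-map is now regular everywhere.

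### 4.3. Stabilization

Suppose the special fibre is reducible and has a component $E$ as in Lemma 2.2. Then $E$ is a smooth rational curve with at most two special points. Contract it to a point $x$ of a new pointed prestable model.

Some $s_i$ has no zero on $E$. The sections $s_j/s_i$ of $\omega^{w_j-w_i}$ are therefore regular on a punctured neighbourhood of $x$. They extend over $x$ by normality, so the R-map extends to the new model.

Repeating this, we reach either a stable extension or an unstable irreducible special fibre. We show that the second case is impossible. In that case $2g-2+n\le0$. Also, some $s_i$ has no zero on the special fibre, and hence none on $C_K$.

If $(g,n)$ is $(0,2)$ or $(1,0)$, then $\omega$ has a global generator $\eta$. The map $f_\eta$ on $C_K$ lands in an affine chart, so it is constant. This contradicts the stability of the generic fibre.

Otherwise $g=0$ and $n\le1$. Put $c=2-n$. Choose an affine coordinate $z$ on $C_{\bar K}$, with the marking, if any, at infinity. Then
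$$s_j/s_i=P_j(z)\,dz^{w_j-w_i},\qquad \deg P_j\le c(w_i-w_j).$$
Over the new ring $\bar K[[t]]$, consider $h=t^{-c}\cdot f_{dz}(z/t)$. It maps to $M$ where $t\ne0$. Its affine coordinates $t^{c(w_i-w_j)}P_j(z/t)$ are polynomials in $t$ and $z$.

Since $c\kappa<1$, Lemma 3.2 applies with $\sigma=t^c$ and $\tau=t$. It shows that $t^c\cdot h(tu)=f_{dz}(u)$ is constant. By Lemma 2.2 the generic fibre is unstable, a contradiction. This proves A(2). ∎

## 5. Proof of Theorem A(3)

Let $-b\le-1$ be a weight at a fixed point $p$. Let $H\cong\mathbb G_m$ be the identity component of the automorphism group of $p$ in $[M/\mathbb G_m]$. By [AHR, Theorem 1.1], there is an étale morphism $[\operatorname{Spec}A/H]\to[M/\mathbb G_m]$ taking an $H$-fixed point to $p$.

The scheme $\operatorname{Spec}A$ is smooth. By Białynicki-Birula's theorem, the points flowing to that fixed point as $t\to\infty$ form a linear representation, isomorphic to the negative part of $T_pM$. Restricting to a weight line gives a quasi-finite map
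$$h:\mathbb A^1\to M,\qquad t\cdot h(z)=h(t^{-b}z),$$
where $t$ ranges over a finite cover of $\mathbb G_m$. By equivariance, its coarse coordinates are monomials: $h(z)=[c_iz^{k_i}]$. Among the nonzero ones, both $k_i=0$ and $k_i>0$ occur.

Mark $\pm1,\infty$ on $\mathbb P^1_K$ and set $f_{dz}=h(z/\pi)$. Since $M$ is proper, this defines an R-map after twisting the markings. It is stable because its pointed domain is stable.

Suppose it extends over some prestable model. After base change and a crepant modification, the section $z=0$ specializes to a smooth unmarked point. The model dominates the stable model $\mathbb P^1_R$. So near that point it has a coordinate $u=z/\tau$ with $v(\tau)\ge0$, and $du$ generates $\omega$. Then
$$f_{du}=\tau\cdot h(\tau u/\pi)=\big[c_i(\tau^{1-b}\pi^{-1}u)^{k_i}\big].$$
Since $b\ge1$, we have $v(\tau^{1-b}\pi^{-1})<0$. Along the special fibre, only the coordinates with maximal $k_i$ survive. Along the section $u=0$, only those with $k_i=0$ survive. The map therefore cannot be regular where these two curves meet, a contradiction. ∎

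## 6. Proof of Theorem B

Consider a stable R-map to $Z$ over $\mathbb C$. For $x\in C$, put
$$m(x)=\min\{w_i:s_i(x)\ne0\}.$$
Let $m_E$ be its generic value on a component $E$. Then $m(x)\ge m_E$ for $x\in E$. Choose a coordinate $s_E$ of weight $m_E$ that is not identically zero on $E$. Summing over points of the normalization gives
$$\deg L|_E=-m_E\deg\omega|_E+\sum_x\operatorname{ord}_x s_E. \tag{6.1}$$

A *vertical tree* is an unmarked rational tree $T\subset C$ that is contracted in $|B|$ and meets the rest of $C$ at a single point $x_T$. A *leaf* is a rational component with one special point. Let $\ell(T)$ be the number of leaves of $T$.

**Lemma 6.1.** Every vertical tree satisfies $\deg L|_T\ge m(x_T)+\ell(T)$.

*Proof.* The twisted tree maps to a residual gerbe of $B$, and so carries a torsor under a finite group. This torsor is trivial, by induction from the leaves, because $\mathbb A^1$ is simply connected. The R-map on $T$ thus factors through a fibre $Z_b$.

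On a leaf, choose a coordinate $z$ with the node at $\infty$. By Lemma 2.2, $f_{dz}$ is nonconstant there.

*Case (B1).* Let $x$ be a special point of a component $E\subset T$, with coarse local coordinate $y$. Put $v_i=\operatorname{ord}_x s_i|_E$ and $\psi(\lambda)=\min_i(v_i+\lambda w_i)$.

The breaks of $\psi$ are integers. To see this, let $\lambda=\alpha/\beta$ be a break in lowest terms, and put
$$q=\lim_{y\to0}\,y^\lambda\cdot f_{dy/y}(y)\in|Z_b|.$$
Replacing $y^{1/\beta}$ by $\zeta y^{1/\beta}$ shows that $\mu_\beta$ fixes $q$. But $q$ has nonzero coordinates of two different weights, so it is not a fixed point. Thus $\beta=1$.

Since $\psi(0)=0$ and the right derivative at $0$ is $m(x)$, we obtain
$$\min_i(v_i+w_i)=m(x),\qquad\text{and hence}\qquad \operatorname{ord}_xs_E\ge m(x)-m_E. \tag{6.2}$$
(The quantity "order plus weight" also appears in condition $\Omega$-2 of [CGLLZ].)

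On a leaf, $s_i/dz^{w_i}$ has order $v_i+w_i$ at $\infty$. By (6.2), the nonconstant map $f_{dz}:\mathbb P^1\to\mathbb P^m$ has degree $\deg L-m(\infty)$. This degree is at least $1$, which proves the lemma for a leaf.

In general, suppose the root component $E$ carries subtrees $T_1,\dots,T_k$ with $k\ge 1$. Then $\deg\omega|_E=k-1$. By (6.1), (6.2) and induction,
$$\deg L|_T\ge-(k-1)m_E+(m(x_T)-m_E)+\sum_j\big(m_E+\ell(T_j)\big)=m(x_T)+\ell(T).$$

*Case (B2).* The R-map is given by a line bundle $\mathcal N$ and sections $x_j$ of $\mathcal N^{a_j}\otimes\omega^{c_j}$. Put $\gamma_j=c_j/a_j$ and $\gamma=\max\gamma_j$. The weights of $Z_b$ are the numbers $a_j(\gamma_j-\gamma_i)$ for $i\neq j$. They are weights of $Z$, because $Z_b\to Z$ is unramified. Hence $\gamma_j+1/a_j>\gamma$ for all $j$.

On $[Z_b/\mathbb G_m]$ write $L=\mathcal N^\alpha\otimes\omega^\beta$ with $\alpha>0$, and put $w^*=\alpha\gamma-\beta$. Writing $s_i|_{Z_b}$ as a polynomial in the $x_j$ shows that $w_i\le w^*$ whenever $s_i|_{Z_b}\ne0$. Equality holds if $s_i$ is nonzero at a coordinate point with $\gamma_j=\gamma$. So $w^*$ is an integer, and $m(x)\le w^*$ on $T$.

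On a leaf, some $x_j$ is a nonconstant polynomial in $z$. Thus $a_j\deg\mathcal N-c_j\ge1$, which gives $\deg\mathcal N>\gamma$. It follows that $\deg L\ge w^*+1$.

A component carrying $k\ge1$ subtrees has $\deg L\ge-(k-1)w^*$ by (6.1). By induction, $\deg L|_T\ge w^*+\ell(T)\ge m(x_T)+\ell(T)$. ∎

*Proof of Theorem B.* Repeatedly remove from $C$ an unmarked smooth rational component that is contracted in $|B|$ and meets the remaining curve exactly once. What remains is a connected curve $C'$, to which vertical trees $T$ are attached.

Let $\omega'$ be the log dualizing sheaf of $C'$ with the original markings. If $C'$ is reducible, a component with $\deg\omega'<0$ is not contracted in $|B|$, so there are at most $e$ such components. In all cases,
$$\sum_{E\subset C'}\big|\deg\omega'|_E\big|\le D:=2g+2+n+2e.$$
Attaching a tree to $E$ raises $\deg\omega|_E$ by one. Put $\bar w=\max|w_i|$. Then (6.1), Lemma 6.1 and the inequality $m(x_T)\ge m_E$ give
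$$d\ge-\sum_{E\subset C'}m_E\deg\omega'|_E+\sum_T\ell(T)\ge-\bar wD+\sum_T\ell(T).$$

So the number of leaves is bounded. Hence $\sum_{E\subset C}|\deg\omega|_E|$ is bounded, and so is the number of components with $\deg\omega|_E\ne0$.

By (6.1), the negative numbers $\deg L|_E$ have bounded sum. Therefore $\sum_E|\deg L|_E|$ is bounded. A component with $\deg\omega|_E=0$ has $\deg L|_E\ge1$ by Lemma 2.2, so the number of these is bounded too.

Thus only finitely many dual graphs and multidegrees occur, and the data $(C,L,s_i)$ form a bounded family. Lemma 2.1 shows that $\mathcal R_{g,n}(Z;d,e)$ is of finite type. Properness follows from Theorem A. ∎

**Example 6.2 (the weight condition alone does not give boundedness).** Let $Z=\mathbb P(1,3)^3$, with fields $\nu_i\in\mathcal N_i$ and $\rho_i\in\mathcal N_i^3\otimes\omega^2$. Its weights are $2$ and $-2/3$. For $k\ge1$, build an unmarked R-map in three steps.

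* Take a genus one curve with $3k$ twisted points, and put all $\nu_i=0$. Choose $\mathcal N_i^3\cong\omega^{-2}$ with age $2/3$ at each point. Then $\deg\mathcal N_i=-2k$.
* At each point attach a two-pointed $\mathbb P(1,3)$, mapped diagonally to $Z$. It has $\deg\mathcal N_i=1/3$, and its other end lies at $\rho_1=\rho_2=\rho_3=0$.
* At that end attach a leaf with $\rho_i/\nu_i^3=z^{-3}dz^2$ for one index $i$, and $\rho_j=0$ for $j\neq i$. It has $\deg\mathcal N_j=\delta_{ij}$. Use each index $k$ times.

These R-maps are stable and have $\deg\mathcal N_i=0$ for all $i$. They have $6k+1$ components, so they do not form a bounded family.

## 7. Proof of Theorem C

This is the standard construction of [CL, KL, CJR]. The new input is properness.

Let $\mathfrak E$ be the stack of $n$-pointed twisted curves together with maps of type $Y_i$ from the marking gerbes $\Sigma_i$ to $M$. It is smooth. Let $T$ be the tangent bundle of $[M/\mathbb G_m]$ relative to $B\mathbb G_m$. Write $p$ for the universal curve, $f$ for the universal R-map, and $\Sigma=\sum\Sigma_i$. As a moduli space of sections, $\mathcal R_{g,Y}(M)\to\mathfrak E$ has the perfect relative obstruction theory $(Rp_*f^*T(-\Sigma))^\vee$; see [CJR, §3] and [CJW].

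The section $W(f)$ of $\omega$ vanishes on $\Sigma$. It is therefore a section of the ordinary dualizing sheaf $\omega(-\Sigma)$. This defines a morphism over $\mathfrak E$ to the total space $\mathbb H$ of the Hodge bundle. The induced map of relative obstruction sheaves is
$$dW:\ R^1p_*f^*T(-\Sigma)\longrightarrow R^1p_*\omega(-\Sigma)=\mathcal O. \tag{7.1}$$

By functoriality, (7.1) sends the obstruction to lifting a deformation in $\mathfrak E$ to $\mathcal R_{g,Y}(M)$ to the obstruction to lifting it to $\mathbb H$. The latter vanishes because $\mathbb H\to\mathfrak E$ is smooth. So (7.1) descends to a cosection of the absolute obstruction sheaf.

By Serre duality, this cosection vanishes at $f$ exactly when $f^*dW\in H^0(f^*T^\vee\otimes\omega)$ is zero. Since the curve is reduced, this means that $f$ maps into $Z$.

By [KL], a cosection of the obstruction sheaf localizes the virtual cycle to its vanishing locus. By [CKL], this holds equivariantly for an invariant cosection. In degree $(d,e)$ the vanishing locus is closed in $\mathcal R_{g,n}(Z;d,e)$, which is proper by Theorem B. ∎

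By Riemann–Roch, the virtual dimension is
$$(\dim M-3)(1-g)+n+\deg f^*T-\sum_i(\operatorname{age}_i+\operatorname{codim}Y_i), \tag{7.2}$$
where codimensions are taken in the inertia stack.

## 8. NMSP fields

### 8.1. Proof of Theorem D

Let $\mathbb G_m^2$ act on $(\varphi_a,\rho_r,\mu,\nu)$ with weights $(a,0)$, $(-r,0)$, $(1,1)$, $(0,1)$. Let $M$ be the quotient over $S$ of the locus where $(\varphi,\mu)$, $(\mu,\nu)$ and $(\rho,\nu)$ are nonzero. The R-charge scales $\rho$. NMSP fields are exactly R-maps to $M$.

*The target.* The stack $M$ is the relative GIT quotient for the character $(1,2)$, and there are no strictly semistable points. So $|M|$ is projective over the relative spectrum of the invariants over $|S|$. The invariants have nonnegative R-charge, so limits as $t\to0$ exist. Thus $M$ is a smooth target.

*The weights.* Points with $\rho=0$ are fixed, with weights $0$ and $1$. At a fixed point with $\rho\ne0$, the R-charge is cancelled by a rational cocharacter of $\mathbb G_m^2$. This forces, in turn, that $\rho$ lies in a single $E_r^\vee$, that $\varphi=0$, that $\mu\ne0$, and that $\nu=0$. The cocharacter is $(1/r,-1/r)$. The weights at such a point are therefore among
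$$0,\qquad a/r,\qquad 1-r'/r,\qquad -1/r,$$
where $a$ and $r'$ run over the degrees in $V$ and $E$. The weight $1-r'/r$ does occur when $r'\ne r$.

All weights exceed $-1$ exactly when $r_+<2r_-$. They all exceed $-1/2$ when $r_-\ge3$ and $2r_+<3r_-$.

*The critical locus.* Transversality and the absence of linear terms give
$$Z=\{\varphi=0\}\cup\{\rho=0,\ F(\varphi)=0\}.$$
The first piece is a weighted projective bundle over $S\times\mathbb P^{N-1}$. The second is closed in $B=\mathbb P(V\oplus\mathcal O^N)$. So $Z$ is proper.

The sections $(\nu^a\varphi_a,\mu)$ define a morphism $[M/\mathbb G_m]\to B$. Over a point of $B$ with nonzero $V$-coordinate, the reduced fibre of $Z$ is a point or empty. Over any other point, it is the weighted projective stack with coordinates $(\rho,\nu)$. Thus $Z$ satisfies (B).

The fixed discrete data determine $(d,e)$. Theorems A(1) and C now prove D(1).

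For D(2), the smooth proper substack $\{\varphi=0\}$ has the weight $1-r_+/r_-\le-1$. Theorem A(3) gives a family in it with no limit. Since this substack is closed, the family has no limit in $M$ either. The family lies in the degeneracy locus, and its markings have the narrow types defined by $\varphi=0$.

For D(3), take the fibre product over $S$ of the master spaces. It is again a smooth target, and its weights are $>-1$ by the computation above. Joint transversality shows that at a critical point, for each $j$, either $\varphi^j=0$ or $\rho^j=F^j(\varphi^j)=0$. So the critical locus is proper.

Its reduced fibres over the fibre product of the $\mathbb P(V^j\oplus\mathcal O^N)$ are closed in products of stacks $\mathbb P(1,r,\dots,r)$. The coarse space of each factor is a projective space with coordinates $(\nu^r,\rho)$, of weights $0$ and $1$. So (B1) holds, and Theorems A(1) and C apply. ∎

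### 8.2. Comparison with Ω-stability

Every $\Omega$-stable object satisfies condition $\Omega$-3 of [CGLLZ]. This says that a fixed $\mathbb Q$-line bundle from the target has positive degree on every component.

**Proposition 8.1.** In Theorem D(3) with two factors of the same degree $r$, no $\mathbb Q$-line bundle on $[M/\mathbb G_m]$ has positive degree on all stable R-maps to $Z$.

*Proof.* A fibre of $Z$ contains $\mathbb P(1,r)^2$, with fields $\nu_j\in\mathcal N_j$ and $\rho_j\in\mathcal N_j^r\otimes\omega$. On it, any line bundle has the form $\mathcal N_1^{\alpha_1}\otimes\mathcal N_2^{\alpha_2}\otimes\omega^A$.

Consider the one-pointed rational curve with $\rho_j/\nu_j^r=z\,dz$ for one index $j$, and with the other $\rho$ equal to zero. It is stable, with $\deg\mathcal N_j=2/r$ and the other degree $0$. Positivity forces $A<2\alpha_j/r$ for $j=1,2$.

A stable $r$-spin curve with $\nu_1=\nu_2=0$ forces $A>(\alpha_1+\alpha_2)/r$. These three inequalities are incompatible. ∎

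An example is Schoen's Calabi–Yau threefold, the fibre product of two general pencils of plane cubics. Here $S=\mathbb P^1$, $V^j=\mathcal O^3$, and $E^j=\mathcal O(1)$ is placed in degree $3$. Theorem D(3) gives it a base-point-free NMSP theory that varies the GIT quotient in both $\mathbb P^2$ directions at once.

### 8.3. Further consequences

**One-parameter threefolds.** Consider the thirteen smooth Calabi–Yau threefold complete intersections in weighted projective spaces, with their standard presentations. The inequality $r_+<2r_-$ fails exactly for the degrees $(2,4)$ and $(2,6)$. By the proof of D(2), in these two cases some families of NMSP fields have no base-point-free limit.

**Arbitrary zero loci.** Let $s$ be a transverse section of any vector bundle $E$ on $S$. Take $V=V_1=\mathcal O_S$, place $E$ in one degree $r\ge2$, and set $F(\varphi)=\varphi^rs$. Then D(1) applies. The locus $\mu=0$ consists of stable maps to $S$ with $p$-fields for $E$. So every such zero locus, including the two exceptions above, has a base-point-free NMSP theory with this different master space.

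**Polynomiality.** In D(1), assume
$$\dim X=3,\qquad \sum a\operatorname{rk}V_a=\sum r\operatorname{rk}E_r,\qquad c_1(S)+c_1(V)=c_1(E).$$
For $n$ untwisted markings of type $\rho=0$, formula (7.2) becomes $N(d_0+1-g)+d_\infty+n$. By properness, the equivariant integral of a class of complex degree $\delta$ is a polynomial in the equivariant parameters. It therefore vanishes unless
$$d_0\le g-1+(\delta-n-d_\infty)/N.$$
This extends the degree bound of [CGLL, Theorem 1.2] to all these threefolds.

**Roots of the R-charge.** Let $P$ be any projective scheme with a linearized $\mathbb G_m$-action. Choose $r$ divisible by the orders of all finite stabilizers, and such that all weights of $P$ exceed $-r$. Then $[P/\mu_r]$, with its $\mathbb G_m/\mu_r$-action, has all weights $>-1$ and satisfies (B1) with $B$ a point.

Hence, for $(g,n)\ne(0,0)$, stable representable sections of the $P$-bundle associated with an $r$-th root of $\omega$ form a proper stack in each degree. If $P$ is smooth and has no nontrivial finite stabilizers, its weights lie in $\{0,\pm1\}$. Then $r=2$ suffices, whatever the dimension of $P$.

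## References

[AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).

[AV] D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).

[CGLL] H.-L. Chang, S. Guo, J. Li, W.-P. Li, *The theory of N-Mixed-Spin-P fields*, Geom. Topol. 25 (2021); arXiv:1809.08806.

[CGLLZ] H.-L. Chang, S. Guo, J. Li, W.-P. Li, Y. Zhou, *Stability conditions in the mathematical Gauged Linear Sigma Model*, arXiv:2312.11174.

[CJR] Q. Chen, F. Janda, Y. Ruan, *The logarithmic gauged linear sigma model*, Invent. Math. 225 (2021); arXiv:1906.04345.

[CJRS] Q. Chen, F. Janda, Y. Ruan, A. Sauvaget, *Towards logarithmic GLSM: the r-spin case*, Geom. Topol. 26 (2022).

[CJW] Q. Chen, F. Janda, R. Webb, *Virtual cycles of stable (quasi-)maps with fields*, Adv. Math. 385 (2021).

[CKL] H.-L. Chang, Y.-H. Kiem, J. Li, *Torus localization and wall crossing for cosection localized virtual cycles*, Adv. Math. 308 (2017).

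[CL] H.-L. Chang, J. Li, *Gromov–Witten invariants of stable maps with fields*, Int. Math. Res. Not. (2012).

[CLeL] H.-L. Chang, S. Lee, J. Li, *Irregular vanishing on $\mathbb P^2\times\mathbb P^2$*, arXiv:2504.09552.

[CLLL] H.-L. Chang, J. Li, W.-P. Li, C.-C. M. Liu, *Mixed-Spin-P fields of Fermat quintic polynomials*, arXiv:1505.07532.

[FJR] H. Fan, T. Jarvis, Y. Ruan, *A mathematical theory of the gauged linear sigma model*, Geom. Topol. 22 (2018).

[KL] Y.-H. Kiem, J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013).

[Lei] P. Lei, *MSP theory for smooth Calabi–Yau threefolds in weighted $\mathbb P^4$*, arXiv:2409.11660.
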